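\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\fL{\mathfrak{L}}
\def\fQ{\mathfrak{Q}}
\def\ri{\mathrm{i}}
\def\rd{\mathrm{d}}
\def\red{\mathrm{red}}
\def\UN{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\large\bf An elementary derivation of the global action-angle dual\\
of the trigonometric $\boldsymbol{\mathrm{BC}_n}$ Sutherland system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and G\"orbe proved that the reduction of $T^*\UN(2n)$ which produces the
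trigonometric $\mathrm{BC}_n$ Sutherland system has an explicit global cross-section
symplectomorphic to $\C^n$, carrying a completed rational
Ruijsenaars\,--\,Schneider\,--\,van Diejen system. We give a short proof of this theorem,
with all its explicit formulae. The momentum constraint is rewritten as a congruence between
two Hermitian matrices. The min-max principle then gives the range of the action variables,
and taking determinants gives the moduli of the remaining unknowns. Both steps are valid at
every point of the constraint surface, so the gauge orbits can be listed directly,
those over the boundary included. The symplectic form is read off from a slice of real matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Many integrable systems of Calogero\,--\,Sutherland type come in pairs, related by a
symplectomorphism that turns the particle positions of either member into action variables
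of the other. Ruijsenaars discovered this duality for the root system $\mathrm{A}_n$
\cite{R88,R95}. In many cases it is explained by Hamiltonian reduction in the manner of
\cite{KKS}: the two systems live on two cross-sections of the same gauge orbits.
Pusztai \cite{P1,P2} obtained the hyperbolic $\mathrm{C}_n$ and $\mathrm{BC}_n$ dualities in this way,
and Feh\'er and G\"orbe \cite{FG} obtained the trigonometric $\mathrm{BC}_n$ duality, which is our subject.

Throughout, the three coupling parameters obey
\be
\mu>0,\qquad \nu>|\kappa|.
\label{par}
\ee
One member of the pair is the Sutherland Hamiltonian
\be
H=\frac12\sum_{c=1}^n\bigg[p_c^2+\frac{\nu\kappa}{\sin^2q_c}+\frac{(\nu-\kappa)^2}{\sin^22q_c}\bigg]
+\sum_{b<c}\bigg[\frac{\mu^2}{\sin^2(q_b-q_c)}+\frac{\mu^2}{\sin^2(q_b+q_c)}\bigg],
\label{H}
\ee
where $\pi/2>q_1>\dots>q_n>0$. The other is the Ruijsenaars\,--\,Schneider\,--\,van Diejen (RSvD) Hamiltonian
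\be
\begin{split}
\tilde H^0={}&\sum_{c=1}^n\cos\vartheta_c
\bigg[1-\frac{\nu^2}{\lambda_c^2}\bigg]^{\frac12}\bigg[1-\frac{\kappa^2}{\lambda_c^2}\bigg]^{\frac12}
\prod_{b\neq c}\bigg[1-\frac{4\mu^2}{(\lambda_c-\lambda_b)^2}\bigg]^{\frac12}
\bigg[1-\frac{4\mu^2}{(\lambda_c+\lambda_b)^2}\bigg]^{\frac12}\\
&+\frac{\nu\kappa}{4\mu^2}\bigg(1-\prod_{c=1}^n\bigg[1-\frac{4\mu^2}{\lambda_c^2}\bigg]\bigg),
\end{split}
\label{H0}
\ee
defined for $(\lambda,e^{\ri\vartheta})\in C_2\times\T^n$ with
\be
C_2=\{\lambda\in\mathbb{R}^n\mid \lambda_c-\lambda_{c+1}>2\mu\ \ (c<n),\ \ \lambda_n>\nu\}.
\ee
The main result of \cite{FG}, Theorem 4.10 there, is an explicit cross-section that identifies
the whole reduced phase space with $\C^n$. Theorem 4.1 there identifies a dense open part of it with
$C_2\times\T^n$. We prove both.

The original proof first works at `strongly regular' $\lambda$. There Jacobi's theorem on
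complementary minors leads to quadratic equations, one of whose two solutions must be discarded.
The range of $\lambda$ is found from analyticity, connectedness and a study of signs near
$\partial C_2$, and the boundary orbits are reached by a compactness argument. Unitarity of the
Lax matrix is adapted from \cite{P1}. The Darboux form rests on a long calculation of Poisson
brackets, published separately \cite{G}.

The closest later work known to us is that of Feh\'er and Marshall on a Poisson\,--\,Lie
deformation \cite{FM1,FM2}. In \cite{FM1} the unknowns are a Hermitian involution and a vector fixed by it.
On an open set where the components of the vector do not vanish, their moduli are found by inverting a Cauchy matrix.
The global questions are left to \cite{FM2}. We use the same kind of unknowns. Two further ideas are borrowed.
Comparison of characteristic polynomials in a rank-one constraint is familiar from
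type $\mathrm{A}_n$ \cite{FA,FK}, and complex conjugation already enters the Poisson bracket calculation of \cite{FM1}.
The formulae for the cross-sections are those of \cite{FG}.

What we add is the congruence \eqref{key}. It holds for every solution of the constraints,
and it yields both the inequalities defining $\overline C_2$ and the moduli of the vector.
This removes the need to know beforehand that generic solutions are dense, and it lets us
classify all solutions by one gauge fixing. We also compute the symplectic potential
directly, so that no Poisson bracket has to be evaluated. No result of \cite{FG} or of the
other papers just mentioned is used in the proof.

Section 2 sets up the reduction and lists the textbook facts we need.
Section 3 states and proves the theorem, and Section 4 comments on the duality.

\section{Preparations}

Let $N=2n$. The indices $b,c$ run from $1$ to $n$, and $j,k,l$ run from $1$ to $N$.
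A scalar added to a matrix stands for that multiple of the unit matrix.

\subsection{The Hamiltonian reduction}

Put $C=\left[\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right]$, and let
$G_+\cong\UN(n)\times\UN(n)$ be its centralizer in $G=\UN(N)$. For $Y\in\mathfrak u(N)$ write
$Y_\pm=\frac12(Y\pm CYC)$. The matrices
\be
\upsilon(V)=\ri\mu(VV^\dag-1)+\ri(\mu-\nu)C,\qquad V\in\C^N,\quad CV=-V,\quad |V|^2=N,
\label{ups}
\ee
form a coadjoint orbit $\cO$ of $G_+$ of dimension $2n-2$, and $\upsilon(V)$ determines $V$ up to a phase.
The unreduced phase space is $P=G\times\mathfrak u(N)\times\cO$, with
\be
\Omega=-\rd\tr(Yy^{-1}\rd y)+\Omega^\cO,\qquad
\Omega^\cO_\upsilon([\xi,\upsilon],[\xi',\upsilon])=\tr(\upsilon[\xi,\xi']),
\label{Om}
\ee
where $\xi,\xi'\in\operatorname{Lie}(G_+)$. We omit from the notation the additional one-point orbit
$\{-\ri\kappa C\}$ of \cite{FG}. The gauge group $G_+\times G_+$ acts by
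\be
(g_L,g_R)\cdot(y,Y,\upsilon(V))=(g_Lyg_R^{-1},\,g_RYg_R^{-1},\,\upsilon(g_LV)).
\ee
The zero set $P_0$ of the momentum map is given by
\be
(yYy^{-1})_++\upsilon(V)=0,\qquad Y_+=-\ri\kappa C,
\label{con}
\ee
and $\pi\colon P_0\to P_\red=P_0/(G_+\times G_+)$ denotes the projection.
The diagonal $\UN(1)$ of scalars acts trivially, and the corresponding component of the momentum map
vanishes identically. Thus we are really reducing by $K=(G_+\times G_+)/\UN(1)$.

The gauge invariant smooth functions of $y$ alone form an Abelian Poisson algebra $\fQ^1$. It contains
\be
\tilde\cH_m=\frac1{2m}\tr L(y)^m,\qquad L(y)=-y^{-1}CyC,\qquad m=1,\dots,n.
\label{L}
\ee

\subsection{Recall of standard results}

The following facts can be found in \cite{OR}, \cite{Hel} and \cite{HJ,Hig}.

\begin{enumerate}
\item[(a)] \emph{Marsden\,--\,Weinstein reduction.} If the compact group $K$ acts freely on $P_0$, then $P_0$
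is an embedded submanifold and $P_\red$ is a manifold of dimension $\dim P-2\dim K=2n$. It has a unique
symplectic form with $\pi^*\Omega_\red=\Omega|_{P_0}$.

\item[(b)] \emph{Cartan decompositions.} Any $Y_-$ is $G_+$-conjugate to $\ri D$, where $D=\diag(d,-d)$ and
$d_1\ge\dots\ge d_n\ge0$. Any $y\in G$ equals $g_Le^{\ri\diag(q,-q)}g_R^{-1}$ with $g_L,g_R\in G_+$ and
$\pi/2\ge q_1\ge\dots\ge q_n\ge0$. In particular $\tilde\cH_m=\frac{(-1)^m}{m}\sum_c\cos2mq_c$.
These $n$ values determine $q$, so every element of $\fQ^1$ is a function of the $\tilde\cH_m$.

\item[(c)] \emph{Min-max principle.} If $A$ is Hermitian and $w^\dag Aw\ge s|w|^2$ on a subspace of dimension at least $c$,
then the $c$-th largest eigenvalue of $A$ is at least $s$.

\item[(d)] \emph{Principal square root.} On unitary matrices without eigenvalue $-1$, the principal square root
is unitary and smooth. It commutes with unitary similarity, inversion and complex conjugation.
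\end{enumerate}

For $\lambda_1\ge\dots\ge\lambda_n\ge|\kappa|$ set $d_c=\sqrt{\lambda_c^2-\kappa^2}$ and
$\psi=\frac12\diag(\arcsin(\kappa/\lambda_c))$, with $\psi=0$ if $\kappa=0$. Define
\be
\Lambda=\diag(\lambda,-\lambda),\qquad
h=h(\lambda)=\begin{bmatrix}\cos\psi&\sin\psi\\-\sin\psi&\cos\psi\end{bmatrix}.
\ee
The matrix $h$ is real orthogonal, and $Ch=h^{-1}C$ and $\Lambda h^{-1}=h\Lambda$. Hence
\be
Y(\lambda):=\ri h\Lambda h^{-1}=\ri h^2\Lambda=\ri(D-\kappa C).
\label{Y}
\ee
By (b), every gauge orbit in $P_0$ contains a point with $Y=Y(\lambda)$. The spectrum of $Y$ determines
$\lambda$, which defines a gauge invariant map $\fL\colon P_0\to\mathbb{R}^n$. The torus
\be
Z=\{\zeta=\diag(\zeta_1,\dots,\zeta_n,\zeta_1,\dots,\zeta_n)\mid|\zeta_c|=1\}\subset G_+
\ee
commutes with $h$ and $\Lambda$. If $\lambda_1>\dots>\lambda_n>|\kappa|$, then $D$ has simple spectrum,
and so $Z$ is the full stabilizer of $Y(\lambda)$ in $G_+$.

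\section{The dual picture}

\subsection{The global model of the reduced phase space}

For $\lambda\in\overline C_2$ let
\be
\cF_k(\lambda)=\Big(1-\frac{\nu}{\Lambda_k}\Big)\prod_{l\neq k,\,k\pm n}\Big(1-\frac{2\mu}{\Lambda_k-\Lambda_l}\Big),
\label{cF}
\ee
and put $s_0=1$, $s_c=\lambda_c-\lambda_{c+1}-2\mu$ for $c<n$, and $s_n=\lambda_n-\nu$.
The factor $s_c/(\lambda_c-\lambda_{c+1})$ occurs once in $\cF_c$ and once in $\cF_{n+c+1}$ for $c<n$, and the factor
$s_n/\lambda_n$ occurs in $\cF_n$. All other factors are strictly positive on $\overline C_2$. Therefore
\be
\cF_c=s_c\,g_c^2,\qquad \cF_{n+c}=s_{c-1}\,g_{n+c}^2,
\label{g}
\ee
with smooth, strictly positive functions $g_k$ on $\overline C_2$.

For $z\in\C^n$ define $\lambda(z)\in\overline C_2$ by $s_c=|z_c|^2$, that is,
$\lambda_c(z)=\nu+2(n-c)\mu+\sum_{b\ge c}|z_b|^2$. With $z_0=1$ and $\lambda=\lambda(z)$, introduce the vector $\phi(z)$ and the
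Hermitian matrix $\rho(z)$ by
\be
\phi_c=\bar z_c\,g_c,\qquad\phi_{n+c}=\bar z_{c-1}\,g_{n+c},\qquad
\rho_{j,k}=\frac{2\mu\phi_j\bar\phi_k-2(\mu-\nu)\delta_{j,k}}{2\mu-\Lambda_j-\Lambda_k}.
\label{rho}
\ee
We shall see that $\rho(z)$ extends smoothly across the zeros of the denominators.

To a triple $(\lambda,\rho,F)$ consisting of $\lambda$, a matrix and a vector we attach, whenever this makes sense, the point
\be
\Sigma(\lambda,\rho,F)=\big(y,Y(\lambda),\upsilon(yhF)\big),\qquad y=B^{1/2},\qquad B=-(h\rho Ch)^\dag.
\label{Sigma}
\ee
The global section and its Lax matrix are
\be
\tilde\sigma(z)=\Sigma(\lambda(z),\rho(z),\phi(z)),\qquad\tilde L(z)=h(\lambda(z))\,\rho(z)\,C\,h(\lambda(z)).
\ee
For $(\lambda,e^{\ri\vartheta})\in C_2\times\T^n$ put $f_c=\sqrt{\cF_c}$ and $f_{n+c}=e^{\ri\vartheta_c}\sqrt{\cF_{n+c}}$.
Let $\rho(\lambda,\vartheta)$ be given by \eqref{rho} with $f$ in place of $\phi$, and set
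\be
\tilde\sigma_0(\lambda,\vartheta)=\Sigma(\lambda,\rho(\lambda,\vartheta),f(\lambda,\vartheta)).
\ee
The images of $\tilde\sigma$ and $\tilde\sigma_0$ are the sets $\tilde S$ and $\tilde S^0$ of \cite{FG}.
Indeed, the matrices called $\tilde A$ and $\check A$ there are $\rho(z)C$ and $\rho(\lambda,\vartheta)C$.
The matrix $y$ is defined there by halving the eigenvalue angles of $B$, taken in $[-\pi,\pi]$. This is the
principal square root, since $-1$ will not occur as an eigenvalue.

\begin{theorem}[Feh\'er and G\"orbe]\label{main}
Assume \eqref{par}. Then the following hold.
\begin{enumerate}
\item[\rm(i)] The map $\tilde\sigma\colon\C^n\to P$ is well defined and smooth, and takes values in $P_0$. Every gauge orbit in $P_0$
contains $\tilde\sigma(z)$ for exactly one $z$.
\item[\rm(ii)] $P_\red$ is a smooth symplectic manifold, and $\pi\circ\tilde\sigma$ is a symplectomorphism
from $(\C^n,\ri\sum_c\rd z_c\wedge\rd\bar z_c)$ onto $(P_\red,\Omega_\red)$.
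\item[\rm(iii)] The spectral invariants $\frac1{2m}\tr\tilde L(z)^m$ Poisson commute and represent
the reductions of the generators $\tilde\cH_m$ of $\fQ^1$.
\item[\rm(iv)] We have $\fL(P_0)=\overline C_2$. The map $\tilde\sigma_0$ is a smooth cross-section of the gauge orbits in
$\fL^{-1}(C_2)$, and these orbits form a dense open subset of $P_\red$. Moreover,
\be
\tilde\sigma_0^*\Omega=\sum_c\rd\lambda_c\wedge\rd\vartheta_c,\qquad\tilde\cH_1\circ\tilde\sigma_0=\tilde H^0.
\label{loc}
\ee
\end{enumerate}
\end{theorem}

\subsection{Solution of the constraints}

Write $a=\mu-\nu$ and $X=\Lambda-\mu$. We call a triple $(\lambda,\rho,F)$ with
$\lambda_1\ge\dots\ge\lambda_n\ge|\kappa|$ \emph{admissible} if
\be
\rho^\dag=\rho,\qquad\rho^2=1,\qquad\tr\rho=0,\qquad\rho F=F,\qquad|F|^2=N,
\label{inv}
\ee
and
\be
\rho X+X\rho=2a-2\mu FF^\dag.
\label{eq}
\ee
The torus $Z$ acts on admissible triples by $(\lambda,\rho,F)\mapsto(\lambda,\zeta\rho\zeta^{-1},\zeta F)$.

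\begin{lemma}\label{dict}
For $y\in G$ and $V\in\C^N$ put
\be
\rho=-(yh)^{-1}C(yh),\qquad F=(yh)^{-1}V.
\label{triple}
\ee
Then $(y,Y(\lambda),\upsilon(V))$ is a point of $P_0$ if and only if $(\lambda,\rho,F)$ is admissible.
Two such points are related by an element $(g_L,1)$ if and only if their triples agree up to the phase of $F$.
The element $(1,\zeta)$, $\zeta\in Z$, acts on the triple as $\zeta$ does.
\end{lemma}

\begin{proof}
The first three conditions in \eqref{inv} are automatic, and the last two are the conditions on $V$ in \eqref{ups}.
The second constraint in \eqref{con} holds by \eqref{Y}. After conjugation by $(yh)^{-1}$, the first one reads
$\Lambda+\rho\Lambda\rho+2\mu(FF^\dag-1)-2a\rho=0$. Multiplying by $\rho$ gives \eqref{eq}.
For fixed $\lambda$, two matrices $y,y'$ give the same $\rho$ exactly when $y'y^{-1}$ commutes with $C$.
The last claim follows from $\zeta h=h\zeta$.
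\end{proof}

We need one scalar identity. With the even polynomial $\chi(u)=\det(u-\Lambda)$, let
\be
r(u)=\frac{u-\nu}{2\mu(u-\mu)}\bigg(1-\frac{\chi(u-2\mu)}{\chi(u)}\bigg).
\label{r}
\ee
Then, for $\lambda\in\overline C_2$,
\be
r(u)=\sum_{k}\frac{\cF_k(\lambda)}{u-\Lambda_k}.
\label{pf}
\ee
By continuity in $\lambda$, it suffices to check this when $\chi(\mu)\ne0$. The function $r$ vanishes at infinity,
and it is regular at $u=\mu$ because $\chi(-\mu)=\chi(\mu)$. Its residue at $\Lambda_k$ is
\[
-\frac{\Lambda_k-\nu}{2\mu(\Lambda_k-\mu)}\cdot\frac{(-2\mu)(2\Lambda_k-2\mu)}{2\Lambda_k}
\prod_{l\ne k,\,k\pm n}\frac{\Lambda_k-\Lambda_l-2\mu}{\Lambda_k-\Lambda_l}=\cF_k,
\]
which proves \eqref{pf}. The next lemma is the main step.

\begin{lemma}\label{spec}
Every admissible triple satisfies $\lambda\in\overline C_2$ and $|F_k|^2=\cF_k(\lambda)$ for all $k$. Furthermore,
\be
w^\dag\Lambda w=\nu|w|^2\qquad\text{whenever}\quad\rho w=-w.
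\label{comp}
\ee
\end{lemma}

\begin{proof}
If $\rho w=-w$, then $F^\dag w=0$, and \eqref{eq} gives $w^\dag Xw=-a|w|^2$. This is \eqref{comp}.
Such vectors form a space of dimension $n$, so $\lambda_n\ge\nu$ by the min-max principle.

For every real $t$ we have the congruence
\be
(t\rho-a)(t+X)(t\rho-a)=(t^2-a^2)(t-X)-2\mu t(t-a)FF^\dag.
\label{key}
\ee
To see this, expand the left side as
$t(t^2+a^2)-2at^2\rho+t^2\rho X\rho-at(\rho X+X\rho)+a^2X$. Then insert \eqref{eq} and its consequence
$\rho X\rho=2a\rho-X-2\mu FF^\dag$.

Fix $c<n$ and take $t=\lambda_{c+1}+\mu$. Then $t\ge\nu+\mu>|a|$, so $t\rho-a$ is invertible.
The diagonal matrix $t+X=\lambda_{c+1}+\Lambda$ is negative semidefinite on the span $W$ of the basis vectors
$e_{n+1},\dots,e_{n+c+1}$. The vectors $w$ with $(t\rho-a)w\in W$ and $F^\dag w=0$ form a space of dimension at least $c$.
On this space \eqref{key} gives $w^\dag(t-X)w\le0$, that is, $w^\dag\Lambda w\ge(\lambda_{c+1}+2\mu)|w|^2$.
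Hence $\lambda_c\ge\lambda_{c+1}+2\mu$, and $\lambda\in\overline C_2$.

Now take determinants in \eqref{key} for generic $t=u-\mu$. Since $\tr\rho=0$, we have
$\det(t\rho-a)^2=(t^2-a^2)^N$. Also $\det(t-X)=\chi(u)$ and $\det(t+X)=\chi(u-2\mu)$.
The formula $\det(A-vw^\dag)=(1-w^\dag A^{-1}v)\det A$ yields
\[
\chi(u-2\mu)=\chi(u)\Big(1-\frac{2\mu(u-\mu)}{u-\nu}\,F^\dag(u-\Lambda)^{-1}F\Big).
\]
Thus $F^\dag(u-\Lambda)^{-1}F=r(u)$. The $\Lambda_k$ are distinct, so comparison with \eqref{pf} gives $|F_k|^2=\cF_k$.
\end{proof}

Entry by entry, \eqref{eq} reads
\be
(2\mu-\Lambda_j-\Lambda_k)\rho_{j,k}=2\mu F_j\bar F_k-2a\delta_{j,k}.
\label{entry}
\ee
On $\overline C_2$ the coefficient on the left can vanish only at the \emph{exceptional positions}.
These are $(c,n+c+1)$ and $(n+c+1,c)$ for $c<n$, where the coefficient is $-s_c$, and $(n,n)$, where it is $2(\mu-\lambda_n)$.

\begin{lemma}\label{exist}
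The matrix $\rho(z)$ extends smoothly to $\C^n$, with $\rho_{c,n+c+1}(z)<0$ for $c<n$.
The triple $(\lambda(z),\rho(z),\phi(z))$ is admissible for every $z\in\C^n$.
\end{lemma}

\begin{proof}
First let $z$ lie in the dense set where all $z_c\neq0$ and $\lambda_n\ne\mu$. No denominator in \eqref{rho} vanishes there,
$\rho$ is Hermitian, and \eqref{eq} holds with $F=\phi$. Since $|\phi_k|^2=\cF_k$, we have
$\phi^\dag(u-\Lambda)^{-1}\phi=r(u)$. We use this at three values of $u$.

As $u\to\infty$, \eqref{r} gives $ur(u)\to N$, so $|\phi|^2=N$.
At $u=\mu$ it gives $\mu r(\mu)=a\chi'(\mu)/\chi(\mu)$, whence
\[
\tr\rho=\sum_k\frac{\mu|\phi_k|^2-a}{\mu-\Lambda_k}=\mu r(\mu)-a\frac{\chi'(\mu)}{\chi(\mu)}=0.
\]
At $u=2\mu-\Lambda_j$ we have $\chi(u-2\mu)=0$, and so
\[
(\rho\phi)_j=\Big(2\mu\,r(2\mu-\Lambda_j)-\frac{a}{\mu-\Lambda_j}\Big)\phi_j
=\frac{2\mu-\Lambda_j-\nu-a}{\mu-\Lambda_j}\,\phi_j=\phi_j.
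\]
It follows that $[\rho^2,X]=[\rho,\rho X+X\rho]=-2\mu[\rho,\phi\phi^\dag]=0$, so $\rho^2$ is diagonal.
It fixes $\phi$, which has no zero component, and therefore $\rho^2=1$.

The entries at non-exceptional positions are smooth on $\C^n$. The others are given by
\[
\rho_{c,n+c+1}=\rho_{n+c+1,c}=-2\mu g_cg_{n+c+1},\qquad\rho_{n,n}=-\sum_{k\ne n}\rho_{k,k},
\]
so they extend smoothly too. Conditions \eqref{inv} and \eqref{eq} persist by continuity.
\end{proof}

\begin{lemma}\label{normal}
Every admissible triple is mapped by some $\zeta\in Z$ to a triple $(\lambda(z),\rho(z),\phi(z))$.
If $\zeta$ maps the triple of $z$ to that of $z'$, then $\zeta=1$ and $z=z'$.
\end{lemma}

\begin{proof}
The element $\zeta$ multiplies $F_{n+1}$ by $\zeta_1$ and $\rho_{c,n+c+1}$ by $\zeta_c\bar\zeta_{c+1}$.
For the triples of Lemma \ref{exist} these quantities are respectively positive and negative.
This forces $\zeta=1$ in the second claim, and then $z=z'$ by \eqref{rho}.

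Given any admissible triple, we can use $\zeta$ to arrange that $F_{n+1}\ge0$ and $\rho_{c,n+c+1}\le0$ for $c<n$.
Define $z_c=\bar F_c/g_c(\lambda)$. By Lemma \ref{spec} and \eqref{g}, $|z_c|^2=s_c$. Thus $\lambda=\lambda(z)$ and
$|F_k|=|\phi_k(z)|$ for all $k$, and $F_k=\phi_k(z)$ for $k\le n+1$. For $c<n$, equation \eqref{entry} gives
\[
2\mu F_c\bar F_{n+c+1}=-s_c\,\rho_{c,n+c+1}\ge0.
\]
If $z_c\ne0$, this says that $F_{n+c+1}$ has the phase of $\bar z_c$. If $z_c=0$, then $F_{n+c+1}=0$.
Hence $F=\phi(z)$.

By \eqref{entry}, $\rho$ and $\rho(z)$ now agree at all non-exceptional positions. For $c<n$, row $c$ has only one
exceptional position. In both matrices this row is a unit vector and the entry in question is non-positive, so the entries agree.
Hermiticity takes care of the transposed positions, and the vanishing trace takes care of $(n,n)$.
\end{proof}

It remains to pass from triples back to points. The matrix $y$ in \eqref{Sigma} is the classical
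`direct rotation' between two subspaces \cite{D}.

\begin{lemma}\label{root}
For an admissible triple, $B$ is unitary and does not have the eigenvalue $-1$. The point $\Sigma(\lambda,\rho,F)$ lies in $P_0$,
its triple \eqref{triple} is $(\lambda,\rho,F)$, and $L(y)=h\rho Ch$.
\end{lemma}

\begin{proof}
The matrix $R=-h\rho h^{-1}$ is a traceless Hermitian involution, and $B=CR$. The space $\ker(B+1)=\ker(R+C)$ is
invariant under $C$, because $(R+C)C=R(R+C)$. It is therefore the sum of
\[
E=\ker(R-1)\cap\ker(C+1)\qquad\text{and}\qquad E'=\ker(R+1)\cap\ker(C-1).
\]
Let $w\in E$. Applying \eqref{comp} to $h^{-1}w$ gives $w^\dag(D-\kappa C)w=\nu|w|^2$. Since $Cw=-w$ and $CD=-DC$,
the left side equals $\kappa|w|^2$. As $\nu\ne\kappa$, we get $E=0$. The $n$-dimensional spaces $\ker(R-1)$ and $\ker(C+1)$
thus span $\C^N$, and $E'$, being orthogonal to both, is zero.

From $CBC=B^{-1}$ and (d) we obtain $CyC=y^{-1}$. Hence $y^{-1}Cy=Cy^2=R$, which is the first equation in \eqref{triple}.
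The second holds by the choice $V=yhF$, and Lemma \ref{dict} applies. Finally, $L(y)=-RC=h\rho Ch$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\emph{The cross-sections.}
By Lemmas \ref{exist} and \ref{root} and by (d), $\tilde\sigma$ is smooth and takes values in $P_0$.
Every orbit contains a point with $Y=Y(\lambda)$, so by Lemmas \ref{dict} and \ref{normal} it contains some $\tilde\sigma(z)$.
Suppose that $(g_L,g_R)\cdot\tilde\sigma(z)=\tilde\sigma(z')$. Then $\lambda(z)=\lambda(z')$, and $g_R$ stabilizes $Y(\lambda(z))$,
so $g_R\in Z$. By Lemma \ref{dict}, a scalar multiple of $g_R$ maps the triple of $z$ to that of $z'$.
Lemma \ref{normal} shows that $z=z'$ and that $g_R$ is scalar, and then $g_Lyg_R^{-1}=y$ gives $g_L=g_R$.
This proves (i). It also shows that $K$ acts freely on $P_0$, so (a) applies, and that $\fL(P_0)=\lambda(\C^n)=\overline C_2$.

The formula
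\be
z_c=\sqrt{s_c}\;e^{\ri(\vartheta_1+\dots+\vartheta_c)}
\label{z}
\ee
defines a diffeomorphism from $C_2\times\T^n$ onto the dense open set $(\C^\times)^n=\{z\mid\lambda(z)\in C_2\}$.
Let $\zeta\in Z$ have the entries $\zeta_c=z_c/|z_c|$. Then $f=\zeta\phi(z)$ and
$\rho(\lambda,\vartheta)=\zeta\rho(z)\zeta^{-1}$, and consequently $\tilde\sigma_0(\lambda,\vartheta)=(\zeta,\zeta)\cdot\tilde\sigma(z)$.
Thus $\tilde\sigma_0$ is a smooth cross-section of the orbits in $\fL^{-1}(C_2)$.

\medskip\noindent\emph{The symplectic form.}
At $\vartheta=0$ the vector $f$ and the matrices $\rho$ and $B$ are real. By (d), the components $y_0(\lambda)$ and $V_0(\lambda)$ of
$\tilde\sigma_0(\lambda,0)$ are real as well. Put $O=y_0h$ and $\Theta=\diag(0,\dots,0,\vartheta_1,\dots,\vartheta_n)$, and consider
\[
\sigma(\lambda,\vartheta)=\big(Oe^{-\ri\Theta}h^{-1},\,Y(\lambda),\,\upsilon(V_0)\big).
\]
Its triple is $(\lambda,e^{\ri\Theta}\rho(\lambda,0)e^{-\ri\Theta},e^{\ri\Theta}f(\lambda,0))$, which is also the triple of
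$\tilde\sigma_0(\lambda,\vartheta)$. By Lemma \ref{dict}, $\pi\circ\sigma=\pi\circ\tilde\sigma_0$, and so $\sigma^*\Omega=\tilde\sigma_0^*\Omega$.
Along $\sigma$ we have
\[
\tr(Yy^{-1}\rd y)=\tr(\Lambda\,\rd\Theta)+\ri\tr\big(\Lambda(O^{-1}\rd O-h^{-1}\rd h)\big)=-\sum_c\lambda_c\,\rd\vartheta_c,
\]
because $O$ and $h$ are real orthogonal, so that $O^{-1}\rd O$ and $h^{-1}\rd h$ have zero diagonal.
The form $\Omega^\cO$ contributes nothing. Indeed, a variation $\dot V_0$ is generated by the antisymmetric matrix
$\xi=(\dot V_0V_0^\top-V_0\dot V_0^\top)/N\in\operatorname{Lie}(G_+)$, while $\upsilon(V_0)$ is symmetric. Hence
$\tr(\upsilon(V_0)[\xi,\xi'])=0$. This proves the first formula in \eqref{loc}.

By \eqref{z},
\[
\ri\sum_c\rd z_c\wedge\rd\bar z_c=\sum_c\rd s_c\wedge\rd(\vartheta_1+\dots+\vartheta_c)=\sum_c\rd\lambda_c\wedge\rd\vartheta_c.
\]
Therefore $\tilde\sigma^*\Omega=\ri\sum_c\rd z_c\wedge\rd\bar z_c$ on $(\C^\times)^n$, and by continuity on $\C^n$.
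This form is non-degenerate, so the smooth bijection $\pi\circ\tilde\sigma$ is an immersion between manifolds of dimension $2n$.
It is thus a symplectomorphism. This proves (ii), and also the density claim in (iv).

\medskip\noindent\emph{The Hamiltonians.}
By Lemma \ref{root}, the restriction of $L(y)$ to $\tilde\sigma(z)$ is $\tilde L(z)$.
The invariant functions $\tilde\cH_m$ Poisson commute on $P$, hence so do their reductions, and (iii) follows.

Finally, take $\rho=\rho(\lambda,\vartheta)$. Since
$Ch^2=\left[\begin{smallmatrix}-\sin2\psi&\cos2\psi\\ \cos2\psi&\sin2\psi\end{smallmatrix}\right]$, we have
\[
\tilde\cH_1\circ\tilde\sigma_0=\frac12\tr(\rho Ch^2)
=\sum_c\Big[1-\frac{\kappa^2}{\lambda_c^2}\Big]^{\frac12}\operatorname{Re}\rho_{c,n+c}-\frac\kappa2\tr(\Lambda^{-1}\rho).
\]
Here $\rho_{c,n+c}=f_c\bar f_{n+c}=e^{-\ri\vartheta_c}\sqrt{\cF_c\cF_{n+c}}$, so by \eqref{cF} the sum is the first line of \eqref{H0}.
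Multiply \eqref{eq} by $\Lambda^{-1}$ and take the trace. As $\tr\rho=\tr\Lambda^{-1}=0$, this gives
\[
-\tr(\Lambda^{-1}\rho)=-f^\dag\Lambda^{-1}f=r(0)=\frac{\nu}{2\mu^2}\bigg(1-\prod_c\Big[1-\frac{4\mu^2}{\lambda_c^2}\Big]\bigg),
\]
which produces the second line of \eqref{H0}. This completes the proof. \hfill$\square$

\section{Discussion}

The duality follows by comparing Theorem \ref{main} with the standard Sutherland gauge $y=e^{\ri\diag(q,-q)}$,
described in \cite[Section 3]{FG}, which played no part above. In that gauge $(q,p)$ are global Darboux coordinates on $P_\red$.
The invariant $-\frac14\tr Y^2$ equals \eqref{H}, and the $\tilde\cH_m$ depend only on $q$. On $\C^n$ the same invariant equals
$\frac12\sum_c\lambda_c(z)^2$, while $\tilde\cH_1$ is a smooth extension of \eqref{H0}. So the Sutherland positions are
RSvD actions, and the RSvD positions are Sutherland actions.

The proof also shows where each wall of $\overline C_2$ comes from. The inequality $\lambda_n\ge\nu$ holds because $\Lambda$
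compresses to the scalar $\nu$ on an $n$-dimensional subspace. The gaps $\lambda_c-\lambda_{c+1}\ge2\mu$ hold because,
for $t>|\mu-\nu|$, the matrices $t+X$ and $t-X$ are congruent up to a term of rank one.
The parameter $\kappa$ is absent from \eqref{inv} and \eqref{eq}. It enters only through $h$, when triples are converted into
points of $P_0$. It would be interesting to know whether an analogue of \eqref{key} shortens the global analysis
of the deformed system of \cite{FM1,FM2} in the same way.

\begin{thebibliography}{99}

\bibitem{D} C.~Davis, Separation of two linear subspaces, Acta Sci. Math. (Szeged) {\bf 19} (1958) 172--187.

\bibitem{FA} L.~Feh\'er and V.~Ayadi, Trigonometric Sutherland systems and their Ruijsenaars duals from symplectic reduction,
J. Math. Phys. {\bf 51} (2010) 103511; arXiv:1005.4531.

\bibitem{FG} L.~Feh\'er and T.F.~G\"orbe, Duality between the trigonometric $\mathrm{BC}_n$ Sutherland system and a completed
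rational Ruijsenaars--Schneider--van Diejen system, J. Math. Phys. {\bf 55} (2014) 102704; arXiv:1407.2057.

\bibitem{FK} L.~Feh\'er and C.~Klim\v c\'\i k, Self-duality of the compactified Ruijsenaars--Schneider system from
quasi-Hamiltonian reduction, Nucl. Phys. B {\bf 860} (2012) 464--515; arXiv:1101.1759.

\bibitem{FM1} L.~Feh\'er and I.~Marshall, The action-angle dual of an integrable Hamiltonian system of
Ruijsenaars--Schneider--van Diejen type, J. Phys. A {\bf 50} (2017) 314004; arXiv:1702.06514.

\bibitem{FM2} L.~Feh\'er and I.~Marshall, Global description of action-angle duality for a Poisson--Lie deformation of the
trigonometric $\mathrm{BC}_n$ Sutherland system, Ann. Henri Poincar\'e {\bf 20} (2019); arXiv:1710.08760.

\bibitem{G} T.F.~G\"orbe, On the derivation of Darboux form for the action-angle dual of trigonometric $\mathrm{BC}_n$
Sutherland system, arXiv:1410.0301.

\bibitem{Hel} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

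\bibitem{Hig} N.J.~Higham, \emph{Functions of Matrices}, SIAM, 2008.

\bibitem{HJ} R.A.~Horn and C.R.~Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, Hamiltonian group actions and dynamical systems of Calogero type,
Comm. Pure Appl. Math. {\bf 31} (1978) 481--507.

\bibitem{OR} J.-P.~Ortega and T.S.~Ratiu, \emph{Momentum Maps and Hamiltonian Reduction}, Birkh\"auser, 2004.

\bibitem{P1} B.G.~Pusztai, Action-angle duality between the $\mathrm{C}_n$-type hyperbolic Sutherland and the rational
Ruijsenaars--Schneider--van Diejen models, Nucl. Phys. B {\bf 853} (2011) 139--173; arXiv:1106.2943.

\bibitem{P2} B.G.~Pusztai, The hyperbolic $\mathrm{BC}_n$ Sutherland and the rational $\mathrm{BC}_n$
Ruijsenaars--Schneider--van Diejen models: Lax matrices and duality, Nucl. Phys. B {\bf 856} (2012) 528--551; arXiv:1109.0446.

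\bibitem{R88} S.N.M.~Ruijsenaars, Action-angle maps and scattering theory for some finite-dimensional integrable systems I,
Commun. Math. Phys. {\bf 115} (1988) 127--165.

\bibitem{R95} S.N.M.~Ruijsenaars, Action-angle maps and scattering theory for some finite-dimensional integrable systems III,
Publ. RIMS {\bf 31} (1995) 247--353.

\end{thebibliography}

\end{document}
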